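# Directed percolation and weak-disorder depinning in the 2d random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a driven domain wall in the zero-temperature random-field Ising model on the square lattice at weak disorder. Let $p$ be the density of spins that flip at the first flipped neighbour, and $q$ the density of those that resist two. We prove that as $p\to0$ the invaded fraction becomes a step function of $q/p^2$. The step lies at the threshold $\lambda_*\ge4/3$ of a directed percolation process, which fixes the depinning field for Gaussian disorder of width $R$ up to $o(R^2)$. We also prove quantitative criteria for invasion and for pinning. Under the standard scaling laws of directed percolation they match, and place the transition at $\lambda_*-q/p^2=p^{\phi+o(1)}$, with $\phi=1/[2(\nu_\parallel-\beta_D)]\simeq0.343$. Finally, a scaling argument, which is not a proof, gives a cascade of directed problems and the value $\kappa=5/(72\gamma_D)\simeq0.0305$ for the exponent left open by Drossel and Dahmen.

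## I. Introduction

A domain wall in a disordered magnet advances indefinitely only when the applied field exceeds a threshold. For the two-dimensional random-field Ising model, early simulations found a percolation-like invasion pattern that coarsens as the disorder is reduced [1,2].

Drossel and Dahmen [3] argued that the invaded fraction $m$ vanishes with the percolation exponent $\beta=5/36$ at every disorder strength, within a critical region that shrinks with the disorder. In the notation of the abstract, they proposed
$$m\simeq Cq^{-\kappa}h^{\beta},\tag{1}$$
where $h$ is the relative distance from threshold. Their two estimates were $\kappa=5/48$ and $5/54$. Neglecting correlations between pinning paths, they placed the threshold at $q\simeq p^2$. Another approximation gives $q\simeq\frac23p^2$ [4]. Both imply $H_c\to2(2-\sqrt2)J$.

Grassberger's much larger simulations [5] support percolation universality. To our knowledge, however, the threshold relation at weak disorder and the crossover exponents have not been determined. The closest rigorous result concerns bootstrap percolation with obstacles, where Gravner and McDonald used oriented blocking paths to locate the transition at $q\asymp p^2$, up to constant factors [6]. Directed percolation is also known to pin interfaces without overhangs [7,8].

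In the present model overhangs are allowed, but directed paths emerge for the following reason. A pinned wall turns left freely and turns right only at rare sites. Two right turns in succession are so costly that the wall consists of long monotone staircases. It cannot avoid such double turns altogether, and their density controls the transition.

Our results are of three kinds.

- **Unconditional.** Propositions 1 and 2 give criteria for invasion and for pinning in terms of a single staircase cluster. Theorem 1 gives the limit of $m$ and the expansion of $H_c$, and excludes both prefactors quoted above.
- **Conditional.** Theorem 2 gives the exact exponent of the correction to the threshold, assuming the scaling laws of directed percolation.
- **Scaling argument.** The value of $\kappa$ requires further universality assumptions, including $\beta=5/36$, which we do not prove.

Section II defines the model, Section III contains the proofs, and Section IV develops the scaling theory. Section V discusses the results.

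## II. The model

The Hamiltonian is
$$\mathcal H=-J\sum_{\langle i,j\rangle}S_iS_j-\sum_i(h_i+H)S_i ,$$
with independent centred Gaussian fields $h_i$ of width $R$. Initially the spins in the half-plane $x\le0$ point up and all others point down. A down spin flips when it has an up neighbour and a positive local field. The probability that the spin at $(x,0)$ eventually flips decreases with $x$, and $m$ denotes its limit.

Give site $i$ the threshold $\theta_i=1,2,3$ or $4$ according to whether $h_i+H$ lies in $(2J,\infty)$, $(0,2J]$, $(-2J,0]$ or $(-\infty,-2J]$. The site flips once $\theta_i$ of its neighbours have flipped. Whether a completely surrounded site with $\theta_i=4$ flips is immaterial below. Following [3], we write $\rho_n=P(\theta_i=n)$ and call a site black, white or grey if $\theta_i=1$, $\theta_i=2$ or $\theta_i\ge3$. Set
$$p=\rho_1,\qquad q=\rho_3+\rho_4,\qquad\lambda=q/p^2 .$$

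The proofs apply to any independent, identically distributed thresholds with $p$ small, $\rho_4\le p^{10}$, and $\lambda$ in a fixed compact subset of $(0,\infty)$. Constants $c,C>0$ depend only on that subset. Raising thresholds can only lower $m$.

A *pinning path* is an oriented path on the dual lattice that repeats no edge and does not cross itself, such that a site lying on the right of $k$ of its edges has $\theta\ge\min(k+1,4)$. We say that the path *uses* that site $k$ times. Thus the path has no black site on its right, and each right turn goes round a grey site. The boundary of the final unflipped set consists of pinning paths. Conversely, the wall cannot enter a region in $x>0$ that is bounded by a pinning path and lies on its right. The rules are invariant under lattice rotations, and under *mirroring*, which means reflection followed by reversal of the path.

A straight run between two right turns is a *hook*, and one between two left turns is a *bend*. A pinning path with neither is a *staircase*.

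The *cluster* consists of the staircases that start eastwards along the top edge of site $(0,0)$ and take only east and north steps. No condition is imposed on the site $(0,0)$ itself. Let $Y_x$ be the set of rows $y$ for which the top edge of $(x,y)$ belongs to the cluster. Then $Y_0=\{0\}$, and $Y_x$ arises from $Y_{x-1}$ by two rules:

- A row $y\in Y_{x-1}$ survives if $(x,y)$ is not black.
- A new row $z$ is born if $(x,z)$ is grey and no black site of column $x$ lies strictly between $z$ and the nearest element of $Y_{x-1}$ below $z$.

Let $\mathcal L/p$ be the largest number of steps of a staircase in the cluster. Let $\mathcal W/p$ be the largest value of $|\Delta x-\Delta y|$ in the cluster, measured from its starting point. The rescaled mean length and mean size are
$$T=E\mathcal L,\qquad \chi=p\sum_{x\ge0}E|Y_x|\ge1 .$$

In units of $1/p$ the cluster has a continuum counterpart. Take a Poisson process of intensity $\lambda$ in the plane. Give each point $u$ two independent exponential marks $\ell_u,\ell'_u$ of mean one. Draw an edge $u\to v$ if
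$$0<x_v-x_u<\ell_u,\qquad 0<y_v-y_u<\ell'_v .$$
Let $N(\lambda)$ be the expected number of points reached from an extra point at the origin, and define
$$\lambda_*=\sup\{\lambda:N(\lambda)<\infty\}.$$

## III. Analytical results

### A. The threshold for staircases

**Lemma 1.** $4/3\le\lambda_*<\infty$.

*Proof.* Call a unit square good if it contains a point with both marks above 3. Good squares displaced by $(1,2)$ or $(2,1)$ are joined by an edge. For large $\lambda$ they form a supercritical oriented site percolation, so $\lambda_*<\infty$.

For the lower bound, read $x$ as time. Reached points are particles that die at rate 1. Births occur at rate density $\lambda e^{-l}$, where $l$ is the distance to the nearest particle below. Let $g_i$ be the gap above particle $i$, infinite for the top particle. Put $u_i=e^{-g_i}$, $u_0=0$ and $F=\sum_{i\ge1}(1-u_i/2)$.

The death of particle $i$ changes $F$ by $-1+(u_{i-1}+u_i-u_{i-1}u_i)/2$. Deaths therefore contribute at most $-\sum_i(1-u_i)$ to the drift of $F$. Births in a gap $g$, with $u=e^{-g}$, contribute
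$$\lambda\int_0^g e^{-l}\Big[1+\frac{u-e^{-l}-e^{l-g}}2\Big]dl=\lambda\Big[\frac{(1-u)(3+u)}4-\frac{gu}2\Big]\le\frac{3\lambda}4(1-u),$$
because $g\ge1-u$. The total birth rate is $\lambda\sum_i(1-u_i)$. Since $F\ge0$ and $F=1$ initially, we get $N(\lambda)\le\lambda/(1-3\lambda/4)$ for $\lambda<4/3$. ∎

The lattice and the continuum can be compared one column at a time, in the spirit of McDiarmid's replacement argument [9].

**Lemma 2.** We have $\chi\le1+2N(\lambda+Cp)$. If $\lambda>\lambda_*+Cp$, then $\chi=\infty$.

*Proof.* Put a Poisson($\mu$) number of points on each site of $\mathbb Z^2$. Give each point independent integer marks $k,k'$ with $P(k\ge n)=P(k'\ge n)=b^{n-1}$. In the *strict* graph, $u\to v$ if the column difference lies in $[1,k_u]$ and the row difference in $[1,k'_v]$. The *weak* graph also permits zero differences.

Cut the plane into cells of side $a=-\ln b$. Rounding the continuum marks up, $k=\lceil\ell/a\rceil$, shows that the weak graph contains the continuum graph of intensity $\mu/a^2$. Keeping only points with both marks above $2a$, and setting $k=\lfloor\ell/a\rfloor-1$, shows that the strict graph is contained in the continuum graph of intensity $\mu e^{4a}/a^2$.

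In either graph, list with multiplicity the rows of the reached points that lie in a column $\le x$ and whose mark $k$ extends to column $x+1$. These lists form a Markov chain. Their expected sizes sum to $(1+N')/(1-b)$, where $N'$ is the expected number of reached points.

For $f:\mathbb Z\to[0,1]$ put
$$\Phi_f(Y)=1-\prod_{y\in Y}(1-f(y)).$$
This is the probability that some entry of $Y$ is selected, if entries are selected independently with probabilities $f$. One step of either auxiliary chain maps $\Phi_f$ to a mixture of functions $\Phi_{f'}$. Indeed, given the points of the new column and their selection, $f'=1$ on the rows from which a selected point is reached, and $f'=bf$ elsewhere.

It therefore suffices to compare the one-step expectations of every $\Phi_f$, starting from a set $Y$. Induction extends the comparison to any number of steps. Taking $f$ constant and tending to zero extends it to $E|Y_x|$.

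On the lattice, the probability that nothing is selected after one step is
$$\prod_{y\in Y}[1-(1-p)f(y)]\,(1-B_y),$$
where $B_y$ is the probability of a selected birth in the gap above $y$. With $l\ge1$ ranging over this gap,
$$\sum_l q(1-p-q)^{l-1}f(y+l)\le B_y\le X_y:=\sum_l q(1-p)^{l-1}f(y+l)\le\lambda p.\tag{2}$$
The lower bound counts only the first non-white site of the gap.

For the strict graph take $b=1-p$ and $\mu=q/(1-\lambda p)$. Its factor for the gap is at most $\exp[-X_y/(1-\lambda p)]\le1-X_y$. It thus dominates the lattice.

For the weak graph take $b=1-p-4q$ and $\mu=q(1-4q)$. Row $y$ itself contributes the factor
$$(1-bf(y))e^{-\mu f(y)}\ge1-(1-p)f(y).$$
A reached point in the gap is reached from $y$ through points inside that gap, so different gaps are independent. The expected number of such sequences ending in row $y+l$ is at most
$$\sum_{n\ge1}\binom{l+n-1}{n-1}\mu^nb^{l-n}=\frac{\mu b^2}{(b-\mu)^2}\Big(\frac{b^2}{b-\mu}\Big)^{l-1}\le q(1-p-q)^{l-1}.$$
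By (2), the lattice dominates the weak chain. The same estimate shows that the points reached within column 0 do not affect whether $N'$ is finite.

Both continuum intensities equal $\lambda+O(p)$. The factor 2 in the statement covers the requirement $\ell>2a$ for the extra point. ∎

**Lemma 3.** If $\lambda\ge\lambda_*+Cp$, with $C$ large enough, then $m=0$.

*Proof.* We first obtain infinite staircases by the argument of Duminil-Copin and Tassion [10]. Attach each site to its north-west corner. A north-east staircase may turn left at any vertex, go straight at a non-black one, and turn right at a grey one.

Our colouring arises from the one with densities $p/(1-p^3)$ and $(q-p^3)/(1-p^3)$ by recolouring each site grey with probability $s=p^3$. By Lemma 2 and monotonicity, $\chi=\infty$ for all $s\in[0,p^3]$.

For a finite vertex set $A\ni0$, let $\varphi(A)$ be the expected number of vertices outside $A$ reached from 0 by staircases whose earlier vertices all lie in $A$. If $\varphi(A)<1$, the van den Berg–Kesten inequality [11] bounds the expected number of reached vertices by $|A|/(1-\varphi(A))$. Hence $\varphi(A)\ge1$ for every $A$.

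Let $\mathcal A$ be the set of vertices of the first quadrant with $x+y<n$ from which no staircase reaches the line $x+y=n$. Put $\vartheta_n=P(0\notin\mathcal A)$. The event $\{\mathcal A=A\}$ does not depend on the colours in $A$. If $0\in\mathcal A$, making any vertex counted by $\varphi(\mathcal A)$ grey connects 0 to the line. Russo's formula gives
$$d\vartheta_n/ds\ge E[\varphi(\mathcal A);\,0\in\mathcal A]\ge1-\vartheta_n .$$
At $s=p^3$ the cluster is therefore infinite with positive probability.

Now require $(x,0)$ and $(x,1)$ to be grey. Require also that an infinite staircase leaves along the top edge of the upper site, and that a mirrored one arrives along the bottom edge of the lower site. These conditions involve disjoint sites, so by ergodicity they hold almost surely for some $x>0$. The wedge between the two staircases is never invaded, and it contains row 0 to the right of $x$. ∎

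### B. The unflipped regions left behind

**Proposition 1.** Suppose that $1\le w\le\xi\le1/p$ and $P(\mathcal L>\xi\text{ or }\mathcal W>w)\le p^{20}$. Then
$$1-m\le CZ^4,\qquad Z=p\big[(T+w)^2+\chi+\xi\sqrt\chi\,\big].\tag{3}$$

*Proof.* We may assume that $Z$ is below a small constant. Note that $Z\ge p$. Put $L=\lceil100\,\xi\ln(1/p)/p\rceil$.

Call a box of side $5L$ *regular* if it contains no site with $\theta=4$, and if every translate, rotation and mirror image of the cluster, restricted to the box, has $\mathcal L\le\xi$ and $\mathcal W\le w$. A box is irregular with probability at most $CL^2p^{10}\le p^5$.

In a regular box no site is used more than twice, and each hook joins two distinct grey sites. Straight runs have length at most $\xi/p$. Every staircase lies in a cluster once at most one initial run is removed, so it has length at most $2\xi/p$. We count only paths that obey these restrictions.

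*Counting turns.* Let a path have $d$ hooks and $g$ bends. Its number of left turns minus right turns equals $g-d$ if it is closed, and differs from $g-d$ by at most one otherwise. A path that traverses a strip from one side to the other, without leaving the strip or crossing itself, has total turning zero. A clockwise contour has four more right turns than left turns. Hence
$$g\le d+1\ \text{ for a traversal},\qquad g=d-4\ \text{ for a clockwise contour}.\tag{4}$$
In both cases the length is at most $(5d+4)\xi/p$.

The part of a path between consecutive hooks is a *link*. A link with $j$ bends is cut into $j+1$ staircases at the ends of its bends. A link is empty if the two hooks share a grey site.

*Decoupling.* Divide a path into pieces, assigning both uses at a right turn to the same piece. The probability that a prescribed family contains an allowed path can only increase if each piece is tested in its own independent copy of the disorder.

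To see this, split one site at a time, as in [11], with all other thresholds fixed. If the outcome depends on this site, its probability is $1-p$ or $q$, according to whether the least demanding candidate uses the site once or twice. After splitting, the same candidate succeeds with probability $1-p$ in the first case, and at least $\min\{q,(1-p)^2\}=q$ in the second.

*Weights of links.* Start at the second grey site $v$ of a hook. In the decoupled model, let $W_j$ be the expected number of choices for the next hook after a link with $j$ bends. Given the first grey site $u$ of that hook, the sum over its second grey site contributes $\sum_{k\ge1}q(1-p)^{k-1}=\lambda p$. It remains to count the sites $u$.

- For $j=0$, either $u=v$, or $u$ is a right turn of the cluster of $v$. Each element of $Y_x$ produces on average at most $q/p$ right turns in the next column. The expected number of choices is at most $1+\lambda\chi$.
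- For $j=1$, the cluster of $v$ must meet a mirrored cluster of $u$. These are independent and follow perpendicular diagonals. The possible vectors $u-v$ lie in a rectangle of area $C(\mathcal L+w)(\mathcal L'+w)/p^2$, where $\mathcal L'$ is an independent copy of $\mathcal L$. The site $u$ is grey with probability $q$.
- For $j\ge2$, we use only that $u$ is grey and lies within $2(j+1)\xi/p$ of $v$.

This gives
$$W_0\le Cp\chi,\qquad W_1\le Cp(T+w)^2,\qquad W_j\le C(j+1)^2p\xi^2.\tag{5}$$
With $t=\min(1,\sqrt\chi/\xi)$, which is at least $p$, it follows that $W_jt^{j-1}\le C(j+1)^2Z$ for every $j$.

Let $r\le2$. There are at most $4^d$ sequences $j_1,\dots,j_{d-1}$ with $\sum_i(j_i-1)\le r$, and each has $\prod_i(j_i+1)^2\le4^{d+1}$. Summing over them,
$$\sum\ \prod_{i=1}^{d-1}W_{j_i}\le t^{-r}(CZ)^{d-1}.\tag{6}$$

*Long paths.* Tile the plane with blocks of side $L$. Call a block bad if a pinning path starting in it reaches sup-distance $L$ from its starting point. Such a path contains a traversal of a strip of width $L$, inside the surrounding box of side $5L$. If that box is regular, the traversal has $d\ge20\ln(1/p)-1$ hooks. By (4) and (6) with $r=2$,
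$$P(\text{bad})\le p^5+CL^2t^{-2}\sum_{d\ge20\ln(1/p)-1}(CZ)^{d-1}\le2p^5 .$$

Bad blocks have a bounded range of dependence. Any $n$ given blocks are therefore all bad with probability at most $(2p^5)^{\max(1,cn)}$. An infinite pinning path, or a closed one of diameter at least $2L$, meets only bad blocks. The number of connected sets of $n$ blocks that contain or surround a given site is at most $C^n$. Thus there is almost surely no infinite pinning path, and a contour of diameter at least $2L$ surrounds a given site with probability at most $Cp^5$.

*Short contours.* Trace the boundary of the unflipped set, turning right wherever four boundary edges meet. All the resulting paths are closed. Every unflipped site $z$ is therefore surrounded by a clockwise contour. It remains to treat contours inside a regular box centred at $z$.

If all links are empty, the contour is a rectangle with four grey corners. This has probability at most
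$$q^4\sum_{a,b\ge2}ab\,(1-p)^{2a+2b-8}\le Cp^4 .$$

Otherwise, number the hooks so that the link from the last to the first is non-empty, and discard that link. The first hook lies within $Cd\xi/p$ of $z$, so its total weight is at most $C(d\xi/p)^2q^2/p\le Cd^2p\xi^2$. By (4), the remaining links satisfy (6) with $r=-3$. Since $p\xi^2t\le Z$, the probability is at most
$$\sum_{d\ge4}Cd^2\,p\xi^2t^3\,(CZ)^{d-1}\le CZ^4 .$$
Adding the contributions proves (3). ∎

### C. Pinning by finite staircases

Hooks allow finite staircases to be assembled into an infinite pinning path.

**Proposition 2.** Let $1\le w\le n\le1/p$ and $\pi=P(\mathcal L\ge n,\ \mathcal W\le w)$. There is a constant $K$ such that $m=0$ whenever
$$p\,\pi^2n^2\ge K\qquad\text{and}\qquad\pi^2n\ge Kw\ln(1/p).\tag{7}$$

*Proof.* Put $M=\lfloor n/p\rfloor$. Consider pairs of sites $u=(x,y)$ and $v=(x,y+k)$ with $1\le k\le1/p$. Call a pair *ready* if both of the following hold:

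- A north-east staircase of $M$ steps leaves along the top edge of $v$ and stays within $w/p$ of its diagonal.
- A mirror image of such a staircase arrives from the south-east along the bottom edge of $u$.

The two conditions involve disjoint rows, and only columns to the right of $x$. A pair is thus ready with probability at least $\pi^2$. A ready pair is a *corner* if $u$ and $v$ are grey and no site between them is black.

We show that a square of side $M/50$ contains the lower site of a corner with probability close to one. Group its pairs into classes with fixed $y$, fixed $k$, and fixed $x$ modulo $\lceil10w/p\rceil$. Within a class, readiness is decided in disjoint tubes, so there are at least $cn/w$ independent trials. There are at most $Cp^{-5}$ classes.

By Chernoff's bound, some class has fewer than half its expected number of ready pairs with probability at most $Cp^{-5}e^{-c\pi^2n/w}$. For large $K$ this is at most $p$. Otherwise the square contains at least $c\pi^2M^2/p$ ready pairs.

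Now reveal the columns from right to left. The number $r_x$ of ready pairs in column $x$ is known before that column is revealed, and $r_x\le p^{-3}$. Each ready pair becomes a corner with probability at least $q^2/4$. It shares a site with at most $4/p$ other pairs. By inclusion–exclusion, the conditional probability of a corner in column $x$ is at least
$$r_xq^2/4-4r_xq^3/p-r_x^2q^4\ge r_xq^2/8 .$$
The indicator that no corner has yet been found, multiplied by $\exp(\sum r_xq^2/8)$, is therefore a supermartingale. Hence the square has no corner with probability at most
$$p+\exp(-cq^2\pi^2M^2/p)\le p+e^{-cK}.$$

Place such squares at $(iM/8,\,jM/2)$, for $i\ge1$ and $j\in\mathbb Z$. The events that they contain corners have a bounded range of dependence. By [12] they dominate independent site percolation, with a density that tends to one as $K\to\infty$ and $p\to0$. At densities close to one there is almost surely a sequence of open sites $(i_j,j)$, $j\in\mathbb Z$, with $i_j\ge1$ and $|i_{j+1}-i_j|\le1$ [13]. Choose a corner in each of these squares.

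Consider two consecutive corners, displaced by $(\Delta x,\Delta y)$. The axis of the outgoing staircase of the first meets the axis of the incoming staircase of the second at horizontal distances $(\Delta y\pm\Delta x)/2$ from the two corners. These distances lie between $M/8$ and $3M/8$. The staircases extend about $M/2$ horizontally, and $w\ll n$ by (7). They therefore share a vertex.

Switch from the outgoing to the incoming staircase at the first common vertex. This is a left turn or a straight step, so it imposes no new condition. The resulting doubly infinite path never steps south. Each of its hooks has at least two steps, so it uses a site twice only at a right turn and never uses one more often. It is thus a pinning path in $x>0$, and nothing to its right flips. ∎

### D. The depinning field and the size of the critical region

**Theorem 1.** For small $p$, $m=0$ if $\lambda\ge\lambda_*+Cp$. For fixed $\lambda<\lambda_*$,
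$$cp^4\le1-m\le Cp^4\ln^8(1/p),\tag{8}$$
with constants depending on $\lambda$. For Gaussian fields, the threshold $H_c=\inf\{H:m>0\}$ satisfies
$$H_c(R)=2(2-\sqrt2)J+\frac{R^2}{2\sqrt2\,J}\,\ln\frac{2(\sqrt2-1)\sqrt\pi\,J}{\lambda_*R}+o(R^2),\tag{9}$$
and $m$ rises from 0 to $1-o(1)$ within a field interval $o(R^2)$.

*Proof.* The first claim is Lemma 3. For $\lambda<\lambda_*$, Lemma 2 gives $\chi\le C$. Hence $E|Y_{x_0}|\le1/2$ for some $x_0\le2\chi/p$. The sequence $E|Y_x|$ is submultiplicative, so
$$P(Y_x\ne\emptyset)\le2^{-\lfloor x/x_0\rfloor}.$$
Mirroring exchanges horizontal and vertical extent. A union bound over the endpoint of a staircase then gives $P(\mathcal L>n)\le Cn^2p^{-2}e^{-cn}$ for $n\ge1$. Thus $T\le C\ln(1/p)$, and Proposition 1 with $\xi=w=C\ln(1/p)$ gives the upper bound in (8).

For the lower bound, take a square of side $2\lceil1/p\rceil+1$ centred at a distant site. It contains at least $p^{-4}$ rectangles surrounding that site. Each has probability at least $cq^4$ of having no black site on its boundary while its corners are the only grey sites in the square. These events are disjoint, and each keeps the central site unflipped.

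For Gaussian fields, $p=Q((2J-H)/R)$ and $q=Q(H/R)$, where $Q(s)\sim e^{-s^2/2}/(s\sqrt{2\pi})$ is the normal tail. The equation $q=\lambda p^2$ becomes
$$(2J-H)^2-\frac{H^2}2=R^2\ln\frac{\lambda HR}{\sqrt{2\pi}\,(2J-H)^2}+o(R^2).$$
The left side vanishes at $H=2(2-\sqrt2)J$, with slope $-2\sqrt2J$. Solving gives (9) with $\lambda$ in place of $\lambda_*$. At these fields $\ln\rho_4/\ln p\to14.6\ldots$, so $\rho_4\le p^{10}$. Since $m$ increases with $H$, letting $\lambda$ approach $\lambda_*$ from both sides completes the proof. ∎

By (8), the unflipped fraction is of order $\rho_3^2$, up to logarithms. The estimate $\kappa=5/54$ in [3] was based on closed loops occurring with a probability of order $\rho_3$, which is much larger.

To resolve the step in Theorem 1, put $\delta=\lambda_*-\lambda$. The staircases form a one-dimensional contact-type process with exponentially decaying range. By Lemma 2, their threshold is $\lambda_*+O(p)$. We now assume that they obey the usual scaling laws of directed percolation [14], in the following form.

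**Hypothesis (D).** For $\delta=p^a$ with fixed $a\in[1/4,1/2]$, and for every $\eta>0$, as $p\to0$:

1. $\chi=\delta^{-\gamma_D+o(1)}$ and $T=\delta^{-(\nu_\parallel-\beta_D)+o(1)}$.
2. $P(\mathcal L\ge\delta^{-\nu_\parallel+\eta})\ge\delta^{\beta_D+o(1)}$.
3. $P(\mathcal L>\delta^{-\nu_\parallel-\eta}\text{ or }\mathcal W>\delta^{-\nu_\perp-\eta})$ vanishes faster than any power of $\delta$.

Here $\beta_D\simeq0.27649$, $\nu_\parallel\simeq1.73385$, $\nu_\perp\simeq1.09685$ and $\gamma_D=\nu_\parallel+\nu_\perp-2\beta_D\simeq2.27773$ are the exponents in $1+1$ dimensions [15]. They satisfy
$$\nu_\parallel-\nu_\perp-2\beta_D\simeq0.084>0.\tag{10}$$

**Theorem 2.** Assume (D), and let
$$\phi=\frac1{2(\nu_\parallel-\beta_D)}\simeq0.3431 .$$
For every $\epsilon>0$, as $p\to0$,
$$m\to1\ \text{ if }\ \lambda\le\lambda_*-p^{\phi-\epsilon},\qquad m=0\ \text{ if }\ \lambda\ge\lambda_*-p^{\phi+\epsilon}.$$

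*Proof.* By monotonicity it suffices to take $\delta=p^a$ with $a$ close to $\phi$. Let $w=\delta^{-\nu_\perp-\eta}$ with $\eta$ small.

For $a<\phi$, apply Proposition 1 with $\xi=\delta^{-\nu_\parallel-\eta}$. Inequality (10) gives
$$\nu_\perp<\nu_\parallel-\beta_D,\qquad\gamma_D<\nu_\parallel+\gamma_D/2<2(\nu_\parallel-\beta_D).$$
The term $pT^2$ therefore dominates in (3), and $Z=p^{1-a/\phi+o(1)}\to0$.

For $a>\phi$, apply Proposition 2 with $n=\delta^{-\nu_\parallel+\eta}$. Then $\pi\ge\delta^{\beta_D+o(1)}$, and
$$p\pi^2n^2\ge p^{1-a/\phi+2a\eta+o(1)},\qquad \pi^2n/w\ge\delta^{-(\nu_\parallel-\nu_\perp-2\beta_D)+2\eta+o(1)}.$$
For small $\eta$ both diverge as powers of $1/p$, so (7) holds. ∎

The transition thus occurs where $pT^2=p^{o(1)}$. For Gaussian fields, let $H_*(R)$ solve $q=\lambda_*p^2$ exactly. Near this field $\ln p\sim-(6-4\sqrt2)J^2/R^2$, so Theorem 2 refines (9) to
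$$H_c-H_*=\exp\big\{-[(6-4\sqrt2)\phi+o(1)]\,J^2/R^2\big\},\qquad(6-4\sqrt2)\phi\simeq0.1177 .$$
The same expression bounds the field interval in which $m$ rises from 0 to $1-o(1)$.

## IV. Scaling theory

Theorem 2 fixes the position of the critical region but only bounds its width. We now derive the width by a scaling argument, which is not rigorous.

Say that a pinning path has *level* $k$ if its winding number, the running count of left minus right turns, stays in an interval of length $k$. Staircases have level 1. The paths built in Proposition 2 have level 2.

At $\delta\sim p^\phi$ the long staircases are thin sticks along the diagonals, because $\nu_\perp<\nu_\parallel$. A hook carrying two such sticks plays the role of a grey site with its two straight arms. A crossing of two sticks provides a free left turn. Level 2 is therefore again a directed problem of the type defined in Section II, rotated by $45^\circ$, with control parameter $pT^2$.

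Two successive right turns of a level-2 path require two hooks joined directly by a staircase. By (5), this has relative weight of order $p\chi$. That weight still vanishes as $p\to0$, so the construction repeats with $p\chi$ as the new small parameter.

We assume that every level belongs to the directed percolation class. At level $k$, let $\varepsilon_k$ be the weight of a double right turn and $\ell_k$ the unit of length. Let $\delta_k$ be the relative distance from the level-$k$ threshold at which level $k+1$ percolates. Starting from $\varepsilon_1=p$ and $\ell_1=1/p$, we have
$$\delta_k\sim\varepsilon_k^{\phi},\qquad\varepsilon_{k+1}\sim\varepsilon_k\delta_k^{-\gamma_D},\qquad\ell_{k+1}\sim\ell_k\delta_k^{-\nu_\parallel}.\tag{11}$$
Hence $\varepsilon_{k+1}\sim\varepsilon_k^{\sigma}$, with $\sigma=(\nu_\parallel-\nu_\perp)\phi\simeq0.2185$. After about $\ln\ln(1/p)/\ln(1/\sigma)$ levels, $\varepsilon_k$ is of order one and paths wind freely. We assume, in line with [3,5], that ordinary percolation takes over there.

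The control parameter of level $k+1$ is a power of the distance from the level-$k$ threshold. Relative windows therefore multiply, and by (11) the product telescopes:
$$h_\times\sim\prod_k\delta_k\sim\prod_k\Big(\frac{\varepsilon_k}{\varepsilon_{k+1}}\Big)^{1/\gamma_D}\sim p^{1/\gamma_D},\qquad\ell_\times\sim p^{-1-\nu_\parallel/\gamma_D}.$$
Here $h_\times$ is the width of the critical region and $\ell_\times$ is the length at which isotropic scaling begins. Constant factors at each level alter these results only by powers of $\ln(1/p)$.

Writing $m\simeq\tilde m(h/h_\times)$, with $\tilde m(s)\sim s^{5/36}$ for small $s$, and using $q\asymp p^2$, we obtain (1) with
$$\kappa=\frac{\beta}{2\gamma_D}=\frac5{72\gamma_D}\simeq0.0305 .$$
The width exponent $1/\gamma_D\simeq0.439$ exceeds $\phi$, as Theorem 2 requires. The estimates of [3] correspond to the width exponents $3/2$ and $4/3$. The length $\ell_\times\sim\rho_3^{-0.88}$ may be compared with the finger width measured in [2], which is quoted in [3] as roughly $\rho_3^{-1}$.

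## V. Conclusions

At weak disorder, depinning on the square lattice is controlled by directed percolation, although the dynamics allows overhangs and has the full lattice symmetry. We have proved that the threshold ratio $q/p^2$ converges to a directed threshold $\lambda_*\ge4/3$, and obtained the depinning field through order $R^2$. Under the directed scaling laws, matching bounds show that the ratio approaches its limit from below as $p^{\phi+o(1)}$.

This convergence is slow. Published thresholds give $q/p^2\simeq0.98$ at $p=0.226$ [3], and $1.04$ at $p=0.1$ in a closely related threshold model [5]. Both lie well below $4/3$, so these data are outside the asymptotic regime and do not test $\phi$ or $\kappa$. The staircase process can be simulated directly, which would determine $\lambda_*$ and check (D).

The existence of the exponents in (D) is, to our knowledge, unproved even for ordinary directed percolation. A proof of the value of $\kappa$ would also need analogues of Propositions 1 and 2 at every level, together with control of the final crossover to isotropic percolation.
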